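# The Round Complexity of Distributed Sparse Discriminant Analysis and Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed sparse estimators are known to reach centralized accuracy after "a few rounds" of communication. We determine how many rounds are needed, over all protocols. Suppose $N$ Gaussian samples in high dimension $d$ are stored $n$ per machine, and the target is $s$-sparse. With $R$ rounds and $B$ bits in total, the minimax squared error is, up to logarithmic factors,
$$\frac sN+\min\Big(1,\frac sn\Big)\Big(\frac{s}{n+B/d}\Big)^R .$$
The lower bound places no restriction on what machines compute or send. We also remove the structural assumption from the multi-round lower bound of Arjevani and Shamir for smooth distributed optimization, answering their open question in that setting.

## 1. Introduction

### 1.1 Setting

Machines $0,\dots,M-1$ each hold $n$ independent samples, and $N=Mn$. We consider two models with unknown covariance $I\preceq\Sigma\preceq\kappa I$.

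* **Discriminant analysis**, as in Chen and Sun [6]. There is a fixed number $K\ge2$ of classes. Each machine has $n/K\ge 2$ samples from each $\mathcal N(\mu_j,\Sigma)$. The target is $\beta=\Sigma^{-1}(\mu_1-\bar\mu,\dots,\mu_{K-1}-\bar\mu)$.
* **Regression.** Here $x\sim\mathcal N(0,\Sigma)$, and $y$ is $\langle\beta,x\rangle$ plus independent centered Gaussian noise of variance at most 1.

In both models $\beta$ has at most $s$ nonzero entries and $\|\beta\|\le1$. Unmarked norms are Euclidean or Frobenius.

Machine 0 is the server. In each of $R$ rounds, every other machine sends a message. The message is an arbitrary function of that machine's data, the server's data, all messages of earlier rounds, and shared randomness. Thus broadcasts from the server are free.

The messages use $B$ bits in total: given the server's data and the randomness, they jointly take at most $2^B$ values. The server then outputs $\hat\beta$. Let $\mathcal E(R,B)$ be the infimum of the numbers $e$ such that some protocol has $\|\hat\beta-\beta\|^2\le e$ with probability at least $2/3$ throughout the model.

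### 1.2 Previous results

**Upper bounds.** One-shot averaging of debiased estimators attains the centralized rate $s\log d/N$ when $n\gtrsim Ms^2\log d$, under extra design conditions (Lee et al. [11]). Tian and Gu [16] treat binary discriminant analysis in the same way.

The multi-round methods of Wang et al. [17] and Jordan, Lee and Yang [10] need $n\gtrsim s^2\log d$. The squared error obtained in [17] is of order
$$\frac{s\log d}{N}+\frac{s\log d}{n}\Big(\frac{s^2\log d}{n}\Big)^R .$$
Chen and Sun [6] prove the corresponding contraction for multicategory discriminant analysis.

**Lower bounds.** Braverman et al. [4] show that $\tilde\Omega(Md)$ bits are needed for the centralized rate in sparse mean estimation, which is discriminant analysis with $\Sigma=I$. Dagan and Shamir [8] bound the bits needed to detect correlations. Neither bound depends on the number of rounds. The papers [1, 7] separate interactive from noninteractive protocols for other problems.

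Arjevani and Shamir [2] prove multi-round lower bounds for optimization with adversarial local functions, assuming that the iterates satisfy a span condition. Without that condition they treat only one round. Their first open question asks for "assumption-free lower bounds for algorithms with multiple rounds of communication." Recent distributed lower bounds still use span or zero-respecting conditions [18, 19]. The bounds of [9] apply to algorithms that access a matrix through matrix–vector products.

To our knowledge, no earlier result ruled out that two rounds of $\tilde O(d)$-bit messages always attain the centralized rate in the models above.

### 1.3 Results

**Theorem 1 (minimax rate).** Fix $\varepsilon\in(0,1)$ and $K$, and let $\kappa=4$. Constants may depend on $\varepsilon$ and $K$. Assume that $d$ is large and
$$n\ge\log d,\qquad s^2N\le d^{1-\varepsilon},\qquad 2\le R+1\le\min(s,\log d),\qquad B\ge CRMd\log d .$$
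Put $\nu=n+B/d$. The following hold in both models.

(a) If $s\le\min(\nu,N)$, then up to a factor $(\log d)^{O(R)}$,
$$\mathcal E(R,B)=\frac sN+\min\Big(1,\frac sn\Big)\Big(\frac s\nu\Big)^R .$$

(b) If $n\ge Cs\log d$ and $B\le nd^{1-\varepsilon}$, then
$$\frac{cs\log d}N+\Big(\frac{cs\log d}{(R+1)n}\Big)^{R+1}\le\mathcal E(R,B)\le\frac{Cs\log d}N+\Big(\frac{Cs\log d}{n}\Big)^{R+1}.$$

The upper bounds are attained by solving $R+1$ lasso problems. There are three main consequences.

1. **The exact number of rounds.** Let $n=N^a$, $s=N^b$ and $d=N^g$, with $0<b<a<1$ and $g>1+2b$. Let each machine send $\tilde O(d)$ bits per round. The number of rounds necessary and sufficient for squared error $\tilde O(s/N)$ is
$$R^*=\left\lceil\frac{\log M}{\log(\max(n,M)/s)}\right\rceil .$$
Every positive integer occurs as $R^*$.
2. **The one-round barrier.** In regime (b), one round attains the centralized rate if and only if $n\gtrsim Ms\log d$. So no one-shot method can avoid a restriction on the number of machines.
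3. **No constant number of rounds suffices.** In regime (b), let $n$ be a large constant times $s\log d$. Then $O(\log M)$ rounds suffice and $\Omega(\log M/\log\log M)$ are necessary.

With smaller local samples, polynomially many rounds can be necessary.

**Theorem 2 (ill-conditioned data).** Let $R\ge1$, $\kappa\ge9$, $n\ge\log d$, $B\ge Md$ and $\nu=n+B/d$. If $s\ge C\kappa R^5\nu\log^3d$ and $d\ge CR^2s^2N$, then in both models
$$\mathcal E(R,B)\ge c\,\kappa^{-3}e^{-CR/\sqrt\kappa}.$$

For example, take $n=M=\sqrt N$, $s=N^{3/5}$, $d=N^3$ and $\kappa=N^{1/50}$. The centralized lasso has squared error $O(\kappa^2s\log d/N)=o(N^{-1/3})$. A protocol with $\tilde O(d)$-bit messages needs $\Omega(\sqrt\kappa\log N)$ rounds to match it.

The last theorem uses the model of [2]. Each machine holds a quadratic function on $\mathbb R^d$, and the goal is to minimize their average $F$. All machines broadcast in each round, every bit is counted, and one machine outputs $\hat w$. Quadratics are *$\delta$-related* if their Hessians (in operator norm), linear terms and constant terms differ pairwise by at most $\delta$.

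**Theorem 3 (assumption-free optimization bound).** Let $\lambda,\delta\in(0,1)$, $\kappa=1+\delta(1/\lambda-1)$, $R\ge1$ and $d\ge CR^5$. Consider any randomized $R$-round algorithm on an even number of machines that sends $B\le cd^2/R^4$ bits in total. There are 1-smooth, $\lambda$-strongly convex, $\delta$-related quadratics, whose average has minimizer $w^*\neq0$, such that
$$\mathbb E F(\hat w)-F(w^*)\ge\frac\lambda8\|w^*\|^2\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^{2R+2}.$$

This is the rate proved in [2] under the span condition. As noted there, known algorithms match it up to logarithms.

### 1.4 Tools

Write $W_2$ for the quadratic Wasserstein distance. If $Q$ is a law on matrices and $G\sim Q$, write $Qx$ for the law of $Gx$. We use two transport inequalities.

* For the standard Gaussian law $\gamma$, we have $W_2^2(Q,\gamma)\le2\,\mathrm{KL}(Q\|\gamma)$ (Talagrand [15]).
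* On $SO(p)$ with the Frobenius metric, $W_2^2(Q,\mathrm{Haar})\le (C/p)\,\mathrm{KL}(Q\|\mathrm{Haar})$. This follows from the Bakry–Émery log-Sobolev inequality and the Otto–Villani theorem; see [3].

Both hard instances randomize Nesterov's tridiagonal chain [13]. The inductions follow the pattern of pointer-chasing lower bounds [14]. We begin with the shorter proof.

## 2. Proof of Theorem 3

Put $L=2R+2$, $p=\lfloor d/L\rfloor$, $a=\delta(1-\lambda)/4$ and $q=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Let $O_1,\dots,O_L$ be independent Haar matrices in $SO(p)$. Fix a unit vector $v_0$ and set $v_\ell=O_\ell v_{\ell-1}$.

Let $w_1,\dots,w_L\in\mathbb R^p$ be disjoint blocks of $w$, and put $w_0=v_0$. Define
$$f_\ell=\|w_\ell-O_\ell w_{\ell-1}\|^2\quad(\ell\le L),\qquad f_{L+1}=(1-q)\|w_L\|^2 .$$
Half of the machines hold $\frac\lambda2\|w\|^2+a\sum_{\ell\text{ odd}}f_\ell$. The other half hold the same expression with even $\ell$. We treat the halves as two parties.

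Both Hessians lie between $\lambda I$ and $(\lambda+4a)I$, so the functions have the required properties. Since $a(1-q)^2=\lambda q$, the stationarity equations give $w^*_\ell=q^\ell v_\ell$.

Fix the algorithm's randomness and an index $\ell\ge R+2$. Take an $\epsilon_0$-net of the unit sphere of size at most $(3/\epsilon_0)^p$, where $\epsilon_0=1/(100L)$. Extend the protocol to $L$ rounds and add the following messages.

* Set $\hat v_0=v_0$. In round $t$, the owner of $O_t$ computes $z_t=O_t\hat v_{t-1}$ and announces a nearest net point $\hat v_t$. Then $\|z_t-v_t\|\le L\epsilon_0$.
* In round $R+1$, the output machine announces a net point nearest to a unit vector $x$ parallel to $\hat w_\ell$.

The extended protocol uses $B'\le B+CLp\log L$ bits. Let $\Pi_t$ be its transcript after round $t$. Let $Q_t$ be the law of $O_t$ given $\Pi_{t-1}$, and let $U$ be the uniform law on the sphere. Define
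$$g_t(z)=W_2(Q_tz,U),\qquad e_t=\|g_t(\hat v_{t-1})\|_{L^2}.$$
Orthogonal matrices are isometries, so $g_t$ is 1-Lipschitz. Also $e_1=0$, and $Q_t\hat v_{t-1}$ is the law of $z_t$ given $\Pi_{t-1}$.

The inputs producing a given transcript form a product set, so the parties' inputs are independent given the transcript. Hence $Q_{t+1}$ depends only on $\Pi_{t-1}$ and the round-$t$ message of the owner of $O_{t+1}$. The vector $z_t$ belongs to the other party. Thus $Q_{t+1}$ and $z_t$ are independent given $\Pi_{t-1}$.

Given $\Pi_{t-1}$, couple $z_t$ optimally to $z'\sim U$, using fresh randomness. Then $z'$ is independent of $Q_{t+1}$, and
$$e_{t+1}\le\epsilon_0+e_t+\|g_{t+1}(z')\|_{L^2}.$$
Since $\mathbb E z'z'^\top=I/p$,
$$\mathbb E\,g_{t+1}(z')^2\le\frac{\mathbb E\,W_2^2(Q_{t+1},\mathrm{Haar})}p\le\frac{C\,I(O_{t+1};\Pi_t)}{p^2}\le\frac{CB'}{p^2}.$$
The hypotheses on $d$ and $B$ now give $e_\ell\le L(\epsilon_0+C\sqrt{B'}/p)\le1/10$.

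The transcript $\Pi_{\ell-1}$ determines $x$ to within $\epsilon_0$. Therefore
$$\|\langle x,v_\ell\rangle\|_{L^2}\le p^{-1/2}+e_\ell+(L+1)\epsilon_0\le\tfrac12,$$
which gives $\mathbb E\|\hat w_\ell-w^*_\ell\|^2\ge q^{2\ell}/2$. Finally,
$$\sum_{\ell=R+2}^Lq^{2\ell}\ge\tfrac12 q^{2R+2}\|w^*\|^2 .$$
Strong convexity gives the stated bound on average over the $O_\ell$, and hence for some choice of them. ∎

## 3. A hard Gaussian distribution

With i.i.d. data, every machine has information about every link of the chain, so a different argument is needed.

Put $L=R+1$, choose an integer $k\ge1$, and let $p=\lfloor d/(Lk)\rfloor$. Arrange $Lkp$ coordinates into $L$ *layers*, each consisting of $k$ groups of size $p$. In each group $i$, an independent uniform *pointer* $J_i$ selects one coordinate.

Let $u_\ell$ be the unit vector equal to $k^{-1/2}$ on the selected coordinates of layer $\ell$. Put $u_0=u_{L+1}=0$ and $v_\ell=u_{\ell-1}+u_{\ell+1}$. For $\alpha\in(0,1]$ and $\rho>0$, define
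$$\tau=1+2\rho,\qquad \mu=\alpha u_1,\qquad\Gamma=\tau I+\rho\sum_{\ell<L}(u_\ell u_{\ell+1}^\top+u_{\ell+1}u_\ell^\top),\qquad\Sigma=\Gamma+I .$$
Then $\Gamma\succeq I$ and $2I\preceq\Sigma\preceq2\tau I$.

Fix publicly known label vectors $y_m\in\mathbb R^n$ with $\|y_m\|^2\le20n$. Machine $m$ receives the $n\times d$ matrix
$$X_m=\Theta_m+G_m .$$
Given $J$, the rows of the $\Theta_m$ are independent, and a row with label $y$ has law $\mathcal N(y\mu,\Gamma)$. The $G_m$ are independent standard Gaussian matrices. The split into $\Theta_m$ and $G_m$ is used only in the analysis.

Let $T$ be the $L\times L$ tridiagonal matrix with diagonal $\tau+1$ and off-diagonal $\rho$. Then
$$\beta_J:=\Sigma^{-1}\mu=\sum_\ell b_\ell u_\ell,\qquad b=\alpha T^{-1}e_1,\qquad|b_L|=\frac{\alpha\rho^R}{\det T}.\tag{1}$$
This vector is $Lk$-sparse and has norm at most $1/2$.

**Proposition 4.** There is an absolute constant $c_0>0$ with the following property. Put $\theta=\rho^2/(\tau k)$ and $\nu_0=B/d+\sqrt N$. Suppose $n\ge\log d$ and, for some $\eta\in[1/\log d,1]$,

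(i) $L^4k^2N\le c_0d^{1-2\eta}$;

(ii) $n(\alpha^2/k+\theta)\le c_0\eta^4\log d$;

(iii) $\theta\nu_0L^4d^{2\eta}\log^3d\le c_0$.

Then every $R$-round, $B$-bit protocol satisfies $\mathbb P(\|\hat\beta-\beta_J\|>|b_L|/2)\ge3/4$.

We show that the layers beyond $t$ remain hidden after round $t$. The induction has two parts. While a layer is hidden, the messages reveal only about $\nu_0$ samples' worth of the noise in its direction (Lemma 7). If this holds for both neighbors of a layer, that layer stays hidden for another round (Section 4.4).

## 4. Proof of Proposition 4

Fix the protocol's randomness. Constants $C$ in this section are absolute and do not depend on $c_0$, which is chosen last. Put
$$\delta_0=d^{-10},\qquad h=d^{\eta^2/100},\qquad\Lambda=8hd^\eta,\qquad\Lambda_1=2h^2\Lambda .$$
Condition (i) makes $d$ large. It also gives $N\le d$, $kp\ge d/(2L)$ and $p\ge L^3kNd^{2\eta}/(2c_0)$.

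### 4.1 Moving one pointer

Write $\Theta_{m,j}$ for column $j$ of $\Theta_m$. Within one layer, the entries are independent with variance $\tau$. They are centered unless the layer is the first. Let $\mathcal C$ be the event that, for all $m$:

* every column has $\|\Theta_{m,j}\|^2\le C_1\tau n$;
* every $n$ columns from a single layer $\ell\ge2$ form a matrix of squared operator norm at most $C_1\tau n\log d$.

An $n\times n$ standard Gaussian matrix has operator norm above $2\sqrt n+x$ with probability at most $e^{-x^2/2}$. Together with chi-square tails and union bounds, this gives $\mathbb P(\mathcal C^c\mid J)\le d^{-11}$ for a suitable $C_1$.

Condition a row $\vartheta$ of $\Theta_m$ on its layer-$\ell$ coordinates. The other coordinates are Gaussian. Their covariance is a Schur complement of $\Gamma$, so it is at least $I$, and it does not depend on $u_\ell$. Their mean depends on $u_\ell$ only through the term $(\rho/\tau)\langle\vartheta,u_\ell\rangle v_\ell$.

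Consequently, moving one layer-$\ell$ pointer from coordinate $j$ to $j'$ translates this conditional law of $\Theta_m$ by
$$a_mv_\ell^\top,\qquad a_m=\frac{\rho}{\tau\sqrt k}(\Theta_{m,j'}-\Theta_{m,j}).\tag{2}$$
If the two columns satisfy the bound in $\mathcal C$, then $\|a_m\|^2\|v_\ell\|^2\le C\theta n$.

The likelihood ratio $\varphi$ of a Gaussian translation satisfies $\log\varphi\sim\mathcal N(-z/2,z)$, where $z$ is the squared Mahalanobis length of the translation. If $z\le Cc_0\eta^4\log d$ and $c_0$ is small, the Gaussian tail bound gives
$$\mathbb P(\varphi<h^{-1/2})=\mathbb E[\varphi\mathbf 1\{\varphi>h^{1/2}\}]\le d^{-11}.\tag{3}$$

**Lemma 5.** Fix configurations $J,J^\circ$ that differ in one pointer. Let $\omega$ be the likelihood ratio of $\Theta_m$ under $J^\circ$ against $J$. Then $\mathbb P_J(\omega<1/h)\le\delta_0$. Moreover, $\mathbb P_J(\mathbb E_J[\omega\mid\mathcal G]>2h)\le\delta_0$ for every $\sigma$-field $\mathcal G$.

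*Proof.* Factor $\omega$ into the ratio for the pointer's layer $\ell$ and the conditional ratio for the other coordinates. The first factor is 1 unless $\ell=1$, when it comes from a translation with $z\le Cn\alpha^2/k$. The second comes from (2). Apply (ii) and (3) to each factor, allowing probability $d^{-11}$ for long columns. This proves the first claim.

Exchanging the two configurations gives $\mathbb E_J[\omega\mathbf 1\{\omega>h\}]=\mathbb P_{J^\circ}(\omega>h)\le\delta_0$. The second claim follows from Markov's inequality. ∎

### 4.2 Hidden layers

Let $\Pi_t$ consist of $X_0$ and the messages of the first $t$ rounds. Given $X_0$, the inputs producing these messages form a product set $\prod_{m\ge1}A_{m,t}$. The set $A_{m,t}$ is determined by $\Pi_{t-1}$ and machine $m$'s message in round $t$.

For an observation $V$, let $\pi_i(V)$ be the posterior probability of the true value of $J_i$, given $V$ and all other pointers $J_{-i}$. Thus $1/\pi_i(V)$ is the sum, over the $p$ values of pointer $i$, of their posterior odds against the true value. Define the events
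$$H_t=\{\pi_i(\Pi_t)\le\Lambda/p\text{ for all }i\text{ in layers}>t\},$$
$$H_{m,t}=\{\pi_i(\Pi_t,\Theta_m)\le\Lambda_1/p\text{ for all }i\text{ in layers}>t\}.$$

**Lemma 6.** We have $\mathbb P(H_0^c)\le2d\delta_0$, and $\mathbb P(H_t\setminus H_{m,t})\le2d\delta_0$ for $m\ge1$.

*Proof.* At most $d$ configurations $J^\circ$ differ from $J$ in one pointer.

The odds of $J^\circ$ given $X_0$ equal $\mathbb E_J[\omega\mid X_0]$. This is at least $1/(2h)$ unless $\mathbb P_J(\omega<1/h\mid X_0)>1/2$, an event of probability at most $2\delta_0$. A union bound proves the first claim.

For the second, the product structure shows that also observing $\Theta_m$ multiplies the odds of $J^\circ$ by
$$\omega\cdot\frac{\mathbb P_J(X_m\in A_{m,t})}{\mathbb P_{J^\circ}(X_m\in A_{m,t})}=\frac{\omega}{\mathbb E_J[\omega\mid\Pi_t]} .$$
By Lemma 5, all these multipliers are at least $1/(2h^2)$, except with probability $2d\delta_0$. ∎

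### 4.3 Messages reveal little along a hidden direction

We introduce two auxiliary objects that the protocol does not see. The first is an independent copy $J'$ of $J$. The second is a very noisy observation
$$\tilde X_m=X_m+\sigma Z_m\quad(m\ge1),\qquad\sigma^2=\sqrt N,$$
where the $Z_m$ are independent standard Gaussian matrices. The use of weak side observations to regularize a posterior is in the spirit of [12].

Let $\mathcal F_{-1}$ be generated by $(J,J',\Theta)$. For $t\ge0$, let $\mathcal F_t$ be generated by $(J,J',\Theta,\tilde X,\Pi_t)$. Let $Q_{m,t}$ be the law of $G_m$ given $\Theta_m$, $\tilde X_m$ and the constraint $\Theta_m+G_m\in A_{m,t}$. Factoring the joint density over machines gives two facts.

**(F1)** Given $\mathcal F_t$, the matrices $G_m$ with $m\ge1$ are independent, with laws $Q_{m,t}$.

**(F2)** Given $V=(\Theta_m,\Pi_{t-1})$, the pointers $J$ are independent of $(G_m,\tilde X_m)$. Hence they are conditionally independent of $Q_{m,t-1}$ and $Q_{m,t}$.

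Fact (F2) is where rounds matter: $Q_{m,t}$ does not involve the other machines' messages in round $t$.

By (F1), the Gaussian channel formula and the bit budget,
$$\sum_{m\ge1}\mathbb E\,\mathrm{KL}(Q_{m,t}\|\gamma)=I\big((G_m)_{m\ge1};\mathcal F_t\big)\le\frac{Nd}{2\sigma^2}+B\le d\nu_0.\tag{4}$$

**Lemma 7.** For $1\le t<\ell\le L$,
$$\sum_{m\ge1}\mathbb E\big[\mathbf 1_{H_{m,t-1}}W_2^2(Q_{m,t}v_\ell,\,Q_{m,t-1}v_\ell)\big]\le CL\Lambda_1\nu_0 .$$

*Proof.* Fix $m$, and write $H=H_{m,t-1}$ and $V=(\Theta_m,\Pi_{t-1})$.

*Step 1: the posterior of a hidden direction is almost isotropic.* Let $u$ be the unit vector of a layer with index at least $t$. Put $W=\mathbb E[\mathbf 1_Huu^\top\mid V]$. By the definition of $H$, the diagonal entries of $W$ are at most $\Lambda_1/(kp)$.

Take two pointers of this layer. Let $P(x,x')$ be their joint law given $V$ and all other pointers, with marginals $P_1,P_2$. At every pair where $H$ holds,
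$$P(x,x')\le(\Lambda_1/p)\min\{P_1(x),P_2(x')\}.$$
Hence $\sum_{x,x'}\mathbf 1_HP(x,x')^2\le(\Lambda_1/p)^2$. Average over the other pointers, using convexity of the Frobenius norm. Each off-diagonal $p\times p$ block of $W$ then has Frobenius norm at most $\Lambda_1/(kp)$. So the off-diagonal part $O$ of $W$ has $\|O\|\le\Lambda_1/p$.

Let $P_u$ project onto the eigenvectors of $O$ with eigenvalue above $\Lambda_1/(kp)$. Its rank is at most $k^2$, and therefore
$$(I-P_u)W(I-P_u)\preceq\frac{2\Lambda_1}{kp}I,\qquad\operatorname{tr}(P_uW)\le\frac{2\Lambda_1k}p .$$
Apply this to layer $\ell-1$ and, if it exists, layer $\ell+1$. We obtain a decomposition $v_\ell=v'+v''$, determined by $(J,V)$, with
$$\mathbb E[\mathbf 1_Hv'v'^\top\mid V]\preceq\frac{4\Lambda_1}{kp}I,\qquad\mathbb E[\mathbf 1_H\|v''\|^2]\le\frac{4\Lambda_1k}p.\tag{5}$$

*Step 2: transport.* For $r\in\{t-1,t\}$, take an optimal coupling $(g,g')$ of $Q_{m,r}$ and $\gamma$. Let $S_r$ be the mean of $(g-g')^\top(g-g')$ under this coupling. Talagrand's inequality gives $\operatorname{tr}S_r\le2\,\mathrm{KL}(Q_{m,r}\|\gamma)$. Now write
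$$G_mv_\ell=G_mv'+(\tilde X_m-\Theta_m)v''-\sigma Z_mv'' .$$
The middle term is $\mathcal F_{t-1}$-measurable, so it translates both posterior laws by the same vector. Compare both laws with $\gamma v'$ translated by that vector. The triangle inequality gives
$$W_2^2(Q_{m,t}v_\ell,Q_{m,t-1}v_\ell)\le4\sum_{r\in\{t-1,t\}}\Big(v'^\top S_rv'+\sigma^2\,\mathbb E[\|Z_mv''\|^2\mid\mathcal F_r]\Big).$$

By (F2), $S_r$ is independent of $J$ given $V$. Also, $Z_m$ is independent of $(J,V)$. Multiply by $\mathbf 1_H$, take expectations and sum over $m$. By (4) and (5), the result is at most
$$C\Lambda_1\Big(\frac{d\nu_0}{kp}+\frac{\sigma^2Nk}{p}\Big)\le CL\Lambda_1\nu_0 .\qquad∎$$

Next we control the directions in which the posterior moves. For $1\le t<\ell$, let $(\zeta,\zeta')$ be an optimal coupling of $Q_{m,t}v_\ell$ and $Q_{m,t-1}v_\ell$. Define the $n\times n$ matrix
$$D_{m,t,\ell}=\mathbb E[(\zeta-\zeta')(\zeta-\zeta')^\top\mid\mathcal F_{t-1}].$$
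The expectation is over the coupling and machine $m$'s next message. This matrix is a function of $(\Theta_m,\tilde X_m,\Pi_{t-1},v_\ell)$, and $v_\ell$ involves no pointer of layer $\ell$.

Call a coordinate $j$ of layer $\ell$ *exceptional for* $(m,t,\ell)$ if
$$\Theta_{m,j}^\top D_{m,t,\ell}\Theta_{m,j}>C_1\tau\log d\cdot\operatorname{tr}D_{m,t,\ell}.$$
On $\mathcal C$ there are fewer than $n$ exceptional coordinates, since summing over $n$ of them would contradict the operator norm bound.

Condition on $(J_{-i},\Theta_m,\tilde X_m,\Pi_{t-1})$ for a pointer $i$ of layer $\ell$. This determines the exceptional set, and by (F2) the observation $\tilde X_m$ does not change the posterior of $J_i$. Summing over the groups of the layer gives
$$\mathbb P(\mathcal C,\ H_{m,t-1},\ J\text{ or }J'\text{ selects a coordinate exceptional for }(m,t,\ell))\le\frac{2n\Lambda_1}p.\tag{6}$$

For $1\le t\le R$, let $\mathcal G_t$ be the event that all of the following hold, with indices ranging over $m\ge1$ and $1\le r\le t<\ell$:

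* $\mathcal C$ and every $H_{m,r-1}$ hold;
* neither $J$ nor $J'$ selects a coordinate exceptional for any $(m,r,\ell)$;
* $\sum_{m,r,\ell}\operatorname{tr}D_{m,r,\ell}\le T_*:=C_2L^4\Lambda_1\nu_0$.

Put $\bar H_t=H_0\cap\dots\cap H_t$. Combine Lemma 6, inequality (6), and Lemma 7 with Markov's inequality. For large $C_2$ and small $c_0$, this gives
$$\mathbb P(\bar H_{t-1}\setminus\mathcal G_t)\le\delta_0+2LMd\delta_0+\frac{2L^2N\Lambda_1}{p}+\frac{CL^3\Lambda_1\nu_0}{T_*}\le\frac1{100L}.\tag{7}$$
The single event $\mathcal G_t$ serves all pointers, so we never take a union bound of (7) over pointers.

### 4.4 The induction step

Fix $t\ge1$ and a pointer $i$ in a layer $\ell>t$. Let $J^{(i)}$ be $J$ with $J_i$ replaced by $J_i'$. Let $a_m$ be the corresponding vector in (2), and define
$$\varphi_m=\exp\big(\langle a_m,G_mv_\ell\rangle-\tfrac12\|a_m\|^2\|v_\ell\|^2\big),\qquad\Phi_i=\mathbb E\Big[\prod_{m\ge0}\varphi_m\,\Big|\,\mathcal F_t\Big].$$

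Weighting by $\prod_m\varphi_m$ translates each $X_m$ by $a_mv_\ell^\top$. Since $\ell\ge2$, the marginal law of layer $\ell$ does not depend on $J$. By (2), the translated data therefore have exactly the law given by $J^{(i)}$.

Thus $\mathbb E[\Phi_i\mid J,J',\Pi_t]$ is the likelihood ratio of $\Pi_t$ under $J^{(i)}$ against $J$. Averaging over $J_i'$ gives
$$\frac1{p\,\pi_i(\Pi_t)}=\mathbb E[\Phi_i\mid J,\Pi_t].\tag{8}$$
It remains to bound $\Phi_i$ from below.

*Truncation.* Let $\bar\varphi_m$ be $\varphi_m$ clipped to $[1/h,h]$. It is an $h$-Lipschitz function of $\langle a_m,G_mv_\ell\rangle$. On $\mathcal C$, inequality (3) gives $\mathbb E[|\varphi_m-\bar\varphi_m|\mid\mathcal F_{-1}]\le\delta_0$. By conditional independence,
$$\mathbb E\Big[\mathbf 1_{\mathcal C}\Big|\prod_m\varphi_m-\prod_m\bar\varphi_m\Big|\Big]\le(1+\delta_0)^M-1\le2d\delta_0.\tag{9}$$

*Variance.* For $m\ge1$ and $r\ge-1$, put $f_{m,r}=\mathbb E[\bar\varphi_m\mid\mathcal F_r]\in[1/h,h]$. Define
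$$\mathcal V=\sum_{r=0}^t\sum_{m\ge1}\operatorname{Var}(f_{m,r}\mid\mathcal F_{r-1}).$$

Consider first $r=0$. The squared maximal correlation between $G_m$ and $G_m+\sigma Z_m$ is $1/(1+\sigma^2)$. With the Lipschitz bound, each such term is at most $Ch^2\theta n/\sigma^2$ on $\mathcal C$. These terms sum to at most $Ch^2\theta\sqrt N$.

For $r\ge1$, the coupling that defines $D_{m,r,\ell}$ gives
$$\operatorname{Var}(f_{m,r}\mid\mathcal F_{r-1})\le h^2a_m^\top D_{m,r,\ell}a_m .$$
On $\mathcal G_t$ neither column in (2) is exceptional, so this is at most $Ch^2\theta\log d\cdot\operatorname{tr}D_{m,r,\ell}$. Hence $\mathcal V\le Ch^2\theta T_*\log d$ on $\mathcal G_t$.

*Lower tail.* Put $\lambda=10/\eta\le10\log d$. Taylor's theorem gives
$$x^{-\lambda}\le1-\lambda(x-1)+\lambda^2h^{2\lambda+4}(x-1)^2\qquad(x\ge h^{-2}).$$
Given $\mathcal F_{r-1}$, the ratios $f_{m,r}/f_{m,r-1}$ are independent across $m$ and have mean one. Applying the inequality to each ratio, round by round, yields
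$$\mathbb E\Big[\Big(\prod_{m\ge1}\frac{f_{m,t}}{f_{m,-1}}\Big)^{-\lambda}\exp(-\lambda^2h^{2\lambda+6}\mathcal V)\Big]\le1 .$$

Since $h^{2\lambda+8}\Lambda_1\le16d^{2\eta}$, condition (iii) gives $\lambda^2h^{2\lambda+6}\mathcal V\le1$ on $\mathcal G_t$. By Markov's inequality,
$$\mathbb P\Big(\mathcal G_t,\ \prod_{m\ge1}\frac{f_{m,t}}{f_{m,-1}}<d^{-\eta}\Big)\le e\,d^{-10}.\tag{10}$$

*Closing the induction.* On $\mathcal C$ we have $\prod_{m\ge1}f_{m,-1}\ge(1-\delta_0)^M\ge1/2$. The server's factor $\bar\varphi_0$ is $\mathcal F_0$-measurable and at least $1/h$. By (F1),
$$\mathbb E\Big[\prod_{m\ge0}\bar\varphi_m\,\Big|\,\mathcal F_t\Big]=\bar\varphi_0\prod_{m\ge1}f_{m,t}.$$
On $\mathcal G_t$, outside the event in (10), this is at least $1/(2hd^\eta)=4/\Lambda$.

By (9) and Markov's inequality, on $\mathcal C$ it differs from $\Phi_i$ by more than $2/\Lambda$ with probability at most $\Lambda d\delta_0$.

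Let $\mathcal B_t$ be the event that $\Phi_i<2/\Lambda$ for some pointer $i$ in a layer beyond $t$. A union bound over at most $d$ pointers, together with (7), gives
$$\mathbb P(\bar H_{t-1}\cap\mathcal B_t)\le\frac1{100L}+d^{-5}.$$
By (8), $H_t$ holds whenever $\mathbb P(\mathcal B_t\mid J,\Pi_t)\le1/2$. Since $\bar H_{t-1}$ is determined by $(J,\Pi_t)$,
$$\mathbb P(\bar H_{t-1}\setminus H_t)\le2\,\mathbb P(\bar H_{t-1}\cap\mathcal B_t)\le\frac1{20L}.$$
Summing over $t$ and using Lemma 6 gives $\mathbb P(H_R)\ge0.9$.

### 4.5 Estimation error

In each group of layer $L$, guess the pointer to be the coordinate at which $\hat\beta/b_L$ is largest. Each wrong guess contributes at least $b_L^2/(2k)$ to $\|\hat\beta-\beta_J\|^2$. So an error of at most $|b_L|/2$ requires at least $k/2$ correct guesses.

The guesses are functions of $\Pi_R$. For each one, the probability that it is correct and $H_R$ holds is at most $\Lambda/p$. Hence
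$$\mathbb P(\|\hat\beta-\beta_J\|\le|b_L|/2)\le0.1+2\Lambda/p\le1/4 .\qquad∎$$

## 5. The lower bounds in Theorems 1 and 2

**Embedding in the two models.** For discriminant analysis, give label $+1$ to class 1, label $-1$ to class $K$, and label 0 to the other classes. The target is then $(\beta_J,0,\dots,0)$.

For regression, draw the labels independently from $\mathcal N(0,1)$ and reveal them. Since $n\ge\log d$, all $\|y_m\|^2\le20n$ with probability at least $0.99$. The pair $(x,y)$ is jointly Gaussian, with design covariance $\Sigma+\mu\mu^\top$. The regression vector is $\chi\beta_J$ and the noise variance is $\chi$, where
$$\chi=(1+\mu^\top\Sigma^{-1}\mu)^{-1}\in[2/3,1]$$
does not depend on $J$.

In both models the covariance has eigenvalues in $[2,2\tau+1]$. Take $k=\lfloor s/L\rfloor$. If $2\tau+1\le\kappa$ and (i)–(iii) hold, Proposition 4 gives $\mathcal E(R,B)\ge b_L^2/9$. Also, $B\ge Md$ implies $\nu_0\le2\nu$.

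**Theorem 1.** The centralized lower bound $c\min\{1,s\log(d/s)/N\}$ is classical, already for $\Sigma=I$; see [20, Chapter 15]. Here $\log(d/s)\asymp\log d$.

For $\rho\le1/4$ we have $\det T\le3^L$, so (1) gives $b_L^2\ge\alpha^2\rho^{2R}/9^L$.

For (a), choose
$$\eta=\frac1{\log d},\qquad\alpha^2=\min\Big(1,\frac{ck}{n\log^3d}\Big),\qquad\rho^2=\frac{ck}{L^4\nu\log^3d}.$$
Conditions (ii) and (iii) hold for small $c$. Condition (i) follows from $s^2N\le d^{1-\varepsilon}$.

For (b), choose $\eta=\varepsilon/8$ and $\alpha^2=\rho^2=c\eta^4k\log d/n$. Conditions (i) and (ii) hold as before. Since $M\le B/d\le nd^{-\varepsilon}$, we have $\nu_0\le2nd^{-\varepsilon/2}$. This gives (iii) for large $d$.

Substituting these choices gives the stated lower bounds.

**Theorem 2.** Choose $\eta=1/\log d$, $\alpha=1$ and $\tau=(\kappa-1)/2$. Then $\theta\le\kappa/k$, and the hypotheses imply (i)–(iii).

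With $x_\pm=(\sqrt\tau\pm1)^2/2$, the tridiagonal recurrence gives
$$\det T=\frac{x_+^{L+1}-x_-^{L+1}}{2\sqrt\tau}.$$
By (1),
$$|b_L|\ge\frac1{2\tau^{3/2}}\Big(\frac{\sqrt\tau-1}{\sqrt\tau+1}\Big)^R\ge c\kappa^{-3/2}e^{-CR/\sqrt\kappa}.\qquad∎$$

## 6. The upper bound in Theorem 1

We use the surrogate iteration of [5, 10, 17], with two changes. Spare bits carry raw samples to the server. We also measure errors in the norm
$$\|x\|_*=\|x\|+\|x\|_1/\sqrt s,$$
which replaces $s^2$ by $s$ in the contraction of the squared error.

In discriminant analysis we treat each column of $\beta$ separately. Let $\hat\Sigma$ be the average of the local pooled covariances, and let $\hat u$ be the relevant centered class mean. In regression, let $\hat\Sigma=X^\top X/N$ and $\hat u=X^\top y/N$. In both models, one round computes $g(w)=\hat\Sigma w-\hat u$ at a point chosen by the server.

Each machine can form at least $n/3$ independent $\mathcal N(0,\Sigma)$ vectors. These are its covariates in regression, and scaled differences of disjoint within-class pairs in discriminant analysis. During round 1, the machines send enough of them that the server holds
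$$n'\asymp\min\{N,\ n+B/(d\log d)\}$$
vectors. Let $\tilde\Sigma$ be their second moment matrix.

We prove that
$$\mathcal E(R,B)\le\frac{Cs\log d}N+C\min\Big(1,\frac{s\log d}n\Big)\Big(\frac{Cs\log d}{n'}\Big)^R,\tag{11}$$
which implies both upper bounds in Theorem 1. If $n'\le Cs\log d$, the estimate 0 satisfies (11). So assume otherwise.

**Concentration.** Put $\xi=C\sqrt{s\log d/n'}$, which we may take to be small. With probability $1-O(1/d)$, for all $x,x'$,
$$|x^\top(\tilde\Sigma-\Sigma)x'|+|x^\top(\hat\Sigma-\Sigma)x'|\le\xi\|x\|_*\|x'\|_*,\qquad\|g(\beta)\|_\infty\le C\sqrt{\frac{\log d}N}.\tag{12}$$

For $s$-sparse vectors, the first bound is the Wishart operator norm bound [20, Theorem 6.1] with a union bound over supports. A general vector splits, in order of decreasing magnitude, into $s$-sparse blocks whose Euclidean norms sum to at most $\|x\|_*$. The second bound is Bernstein's inequality, using $\|\beta\|\le1$.

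**One step.** Suppose $\|w_t-\beta\|_*\le E_t$, and put $e_t=\xi E_t+C\sqrt{s\log d/N}$. The server computes
$$w_{t+1}\in\arg\min_w\Big\{\tfrac12(w-w_t)^\top\tilde\Sigma(w-w_t)+\langle g(w_t),w\rangle+\frac{2e_t}{\sqrt s}\|w\|_1\Big\}.$$
The smooth part has gradient $(\tilde\Sigma-\hat\Sigma)(\beta-w_t)+g(\beta)$ at $\beta$. By (12), its inner product with any $\Delta$ is at most $e_t\|\Delta\|_*$ in absolute value.

Let $S$ be the support of $\beta$. Every point $\beta+\Delta$ whose objective is no larger than that of $\beta$ satisfies
$$\tfrac12\Delta^\top\tilde\Sigma\Delta\le e_t\big(4\|\Delta\|-\|\Delta_{S^c}\|_1/\sqrt s\big).$$
The left side is nonnegative, so $\|\Delta\|_*\le6\|\Delta\|$. Then (12) gives
$$\Delta^\top\tilde\Sigma\Delta\ge(1-36\xi)\|\Delta\|^2\ge\tfrac12\|\Delta\|^2 .$$
Hence $\|\Delta\|_*\le96e_t$. In particular a minimizer exists, and we may take $E_{t+1}=96e_t$.

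**Initialization.** If $n\ge Cs\log d$, the server first runs the same step from 0 using only its own data. This gives $E_0=C\sqrt{s\log d/n}$. Otherwise it takes $w_0=0$ and $E_0=2$. Iterating $R$ times with $96\xi\le1/2$ proves (11).

**Bits.** With probability $1-O(1/d)$, all transmitted numbers have magnitude at most $d^3$. Round them to multiples of $d^{-6}$. Since $N\le d$, the changes in $\tilde\Sigma$ and $g(w_t)$ are absorbed by the constants above. The gradients cost $O(RMd\log d)$ bits and each raw vector costs $O(d\log d)$ bits, so the protocol fits the budget. ∎

## 7. Limitations

Theorems 1 and 2 require $d$ to exceed $s^2N$. Some condition of high dimensionality is necessary: for $n\ge 2d$, averaging local least-squares estimates and thresholding already works in one round. We do not determine the intermediate regime, the logarithmic factors in Theorem 1(a), or the $\log\log M$ factor in the third consequence. Theorem 3 covers the smooth case of [2], and we do not treat their nonsmooth bounds.
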